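# A Lipschitz Runge theorem and Tsukamoto's conjecture on elliptic Brody curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto conjectured that the largest mean energy of a 1-Lipschitz meromorphic function is approached by elliptic functions. We prove this for curves in every projective space. The main tool is a Runge theorem with arbitrarily small loss in the Lipschitz constant. We also find the asymptotics of the least Lipschitz constant of a degree $d$ holomorphic map from a compact Riemann surface to $\mathbb P^N$, and show that periodic measures are dense among the invariant measures on the space of Brody curves.

## 1. Introduction

Give $\mathbb P^N$ the Fubini–Study metric in which a line has area 1. A *Brody curve* is a holomorphic map $f:\mathbb C\to\mathbb P^N$ with $|df|\le1$. Brody curves form a compact metrizable space $\mathcal B$ in the compact-open topology, on which $\mathbb C$ acts by $T_af(z)=f(z+a)$. A curve is *elliptic* if it is invariant under a lattice. The mean energy of $f$ is
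$$e(f)=\limsup_{r\to\infty}\frac{2}{\pi r^2}\int_1^r\frac{dt}{t}\int_{|z|<t}|df|^2 .$$
Let $e(\mathbb P^N)$ be its supremum over $\mathcal B$, and $e(\mathbb P^N)_{\rm ell}$ its supremum over elliptic Brody curves.

**Conjecture** (Tsukamoto [T2, Conjecture 1.4]). $e(\mathbb P^1)_{\rm ell}=e(\mathbb P^1)$.

Let $Q_S=[-S/2,S/2]^2\subset\mathbb C$, and put
$$E(S)=\max_{f\in\mathcal B}\int_{Q_S}|df|^2,\qquad \rho_N=\inf_{S>0}\frac{E(S)}{S^2}.$$
Covering discs by squares gives $0<e(\mathbb P^N)_{\rm ell}\le e(\mathbb P^N)\le\rho_N$.

### Previous results

Tsukamoto [T3] showed that the usual definitions of maximal energy density agree; in particular $e(\mathbb P^N)=\rho_N$. Matsuo and Tsukamoto [MT] showed that this supremum is approached by non-degenerate curves, that is, curves with no constant in their orbit closure. The papers [MT, T4] solved Gromov's mean dimension problem [G] by proving
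$$\operatorname{mdim}\mathcal B=2(N+1)\rho_N .$$
These proofs bypass the conjecture, which to my knowledge has remained open. It was known that $e(\mathbb P^N)_{\rm ell}$ and $e(\mathbb P^N)$ both tend to 1 as $N\to\infty$, and that
$$0.61501\ldots\le e(\mathbb P^1)_{\rm ell}\le e(\mathbb P^1)\le1-10^{-100};$$
see [T1, T2, MT].

For rational self-maps of the round sphere, Barrett and Eremenko [BE] proved that the least Lipschitz constant in degree $d\ge2$ lies between $c\sqrt d$ and $C\sqrt d$, for absolute constants $1<c\le C$.

### New results

Write $A_R$ for the open $R$-neighbourhood of a set $A\subset\mathbb C$.

**Theorem A (Lipschitz Runge theorem).** For every $N$ and $\varepsilon>0$ there is $R$ with the following property. Let $A\subset\mathbb C$ be any set, and let $f:A_R\to\mathbb P^N$ be holomorphic with $|df|\le1$. Then there is a holomorphic $g:\mathbb C\to\mathbb P^N$ with $|dg|\le1+\varepsilon$ on $\mathbb C$ and $\operatorname{dist}(f,g)\le\varepsilon$ on $A$.

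For a lattice $\Lambda$, let $\mathcal B_\Lambda$ be the space of 1-Lipschitz holomorphic maps $\mathbb C/\Lambda\to\mathbb P^N$, and let $d(\Lambda)$ be their largest degree.

**Theorem B.** For every $N\geq 1$ we have $e(\mathbb P^N)_{\rm ell}=e(\mathbb P^N)$. More precisely, as the length of the shortest nonzero vector of $\Lambda$ tends to infinity,
$$\frac{d(\Lambda)}{\operatorname{Area}(\mathbb C/\Lambda)}\to\rho_N,\qquad \frac{\dim\mathcal B_\Lambda}{\operatorname{Area}(\mathbb C/\Lambda)}\to2(N+1)\rho_N .$$

In particular, Gromov's residual dimension of $\mathcal B$ (see [T2, §1.3]) equals its mean dimension.

**Theorem C.** Let $\Sigma$ be a compact connected Riemann surface with a smooth conformal metric. Let $K_d$ be the infimum of $\max|df|$ over holomorphic maps $f:\Sigma\to\mathbb P^N$ of degree $d$. Then
$$\lim_{d\to\infty}\frac{K_d^2}{d}=\frac1{\rho_N\operatorname{Area}(\Sigma)} .$$

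In the setting of [BE], this gives $K_d/\sqrt d\to\rho_1^{-1/2}<1.276$.

A *periodic measure* is the invariant probability measure on the orbit of an elliptic Brody curve. The next theorem supports the analogy between $\mathcal B$ and Axiom A systems proposed in [T5].

**Theorem D.**

1. Rational Brody curves and elliptic Brody curves are both dense in $\mathcal B$.
2. Periodic measures are weak-* dense among the invariant probability measures on $\mathcal B$.
3. For each countable $Z\subset\mathbb C\setminus\{0\}$, some $h\in\mathcal B$ is frequently hypercyclic in $\mathcal B$ for every $T_a$ with $a\in Z$. That is, $\{n\in\mathbb N:T_a^nh\in U\}$ has positive lower density for every nonempty open $U\subset\mathcal B$.

We do not determine the numerical value of $\rho_N$.

### Method

We use the construction of Chen, Guo and Xie [CGX], which builds on [CHX]. One sums translates $\gamma_j(z-b_j)$ of rational model curves that vanish to high order at infinity, over a separated set of centres, and then rescales the variable. Periodic centres and models give an elliptic curve.

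In [CGX] the models are far apart and their derivatives are not controlled. Here a model must copy a given Brody curve on almost all of a square, be small outside that square, and have Lipschitz constant almost 1. Theorem A supplies such models.

The new step in its proof is to wrinkle the plane along a snowflake-like curve, in the spirit of Nash's corrugations. This makes the derivative of $f$ tiny along the curve while barely increasing it elsewhere, so $f$ can be cut there (§3). We then restore holomorphy (§4). For that step we adapt the insertion of poles from [MT] and the use of the maximum principle for $\bar\partial\bar\partial^*$ from [T2].

## 2. Preliminaries

The letter $C$ denotes constants depending only on $N$. We write $D(p,r)$ for an open disc and $\mathbb D=D(0,1)$. For a map $u$ from a plane domain, $|du|$ is the operator norm of the differential, and
$$\partial u=\tfrac12(u_x-Ju_y),\qquad\bar\partial u=\tfrac12(u_x+Ju_y).$$
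Thus $\max(|\partial u|,|\bar\partial u|)\le|du|\le|\partial u|+|\bar\partial u|$, and $u^*\omega_{FS}=(|\partial u|^2-|\bar\partial u|^2)\,dx\wedge dy$.

In the chart $w\mapsto[1:w]$, the length of a tangent vector $\zeta$ is given by
$$|\zeta|_w^2=\frac{|\zeta|^2+|w\wedge\zeta|^2}{\pi(1+|w|^2)^2},\qquad\text{so}\qquad \frac{|\zeta|}{1+|w|^2}\le\sqrt\pi\,|\zeta|_w\le|\zeta|. \tag{1}$$
In particular, $\operatorname{dist}([1:w+h],[1:w])\le|h|$ for all $w$ and $h$. Put $\mathbf e=(1,0,\dots,0)\in\mathbb C^N$.

If $F$ is a $\mathbb C^N$-valued meromorphic function on a compact Riemann surface, the degree of $[1:F]$ equals $\int|d[1:F]|^2$. It also equals the number of poles of $F$, each counted with the largest order among the components.

**Lemma 1.** For each $\varepsilon>0$ there is $\eta>0$ with the following property. Let $g:\mathbb D\to\mathbb P^N$ be holomorphic, let $u:\mathbb D\to\mathbb P^N$ be $\lambda$-Lipschitz with $\lambda\le2$, and suppose $\operatorname{dist}(g,u)\le\eta$. Then $|dg|(0)\le\lambda+\varepsilon$. If $u$ is holomorphic, then also $|dg|^2(0)\ge|du|^2(0)-\varepsilon$.

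*Proof.* Suppose there are counterexamples with $\eta_n\to0$. Along a subsequence, $\lambda_n\to\lambda$, and $u_n$ and $g_n$ converge locally uniformly to the same $\lambda$-Lipschitz map. Locally uniform convergence of holomorphic maps implies convergence of derivatives, which gives a contradiction. ∎

**Lemma 2.** For each $M$ there is $M'$ such that every $M$-Lipschitz map $\partial Q_1\to\mathbb P^N$ has an $M'$-Lipschitz extension to $Q_1$.

*Proof.* The image is covered by $C(1+M/s)$ balls of radius $s$. The hyperplanes passing within $2s$ of a given point have measure at most $Cs^2$, for the unitarily invariant probability measure. So for small $s=s(M)$, some hyperplane stays at distance at least $s$ from the image. In the complementary affine chart, the loop is bounded and Lipschitz, with bounds depending only on $M$ and $N$. Cone it to the origin. ∎

## 3. Cutting a holomorphic map

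**Lemma 3 (wrinkling).** For each $\sigma\in(0,1/100)$ there is a smooth diffeomorphism $\psi$ of $\mathbb C$, equal to the identity outside $\{1-\sigma<|z|<1+\sigma\}$, such that
$$|\psi(z)-z|\le\sigma,\qquad|d\psi|\le1+\sigma,\qquad|\bar\partial\psi|\le\sigma\quad\text{on }\mathbb C,$$
and $|d\psi|\le\sigma$ on the curve $\Gamma=\psi^{-1}(\partial\mathbb D)$.

*Proof.* For small $t>0$, define $c$ by
$$\frac1c=\frac1{2\pi}\int_0^{2\pi}e^{it\sin x}\,dx=\frac1{2\pi}\int_0^{2\pi}\cos(t\sin x)\,dx .$$
Then $c>1$ and $c=1+O(t^2)$. The entire function $q(w)=\int_0^w(ce^{it\sin\zeta}-1)\,d\zeta$ is $2\pi$-periodic, and $|q|+|q'|=O(t)$ for $|\operatorname{Im}w|\le1$.

Take $\chi\in C_c^\infty(-1,1)$ equal to 1 on $[-1/2,1/2]$, and set
$$\Phi(w)=w+\chi(\operatorname{Im}w)\,q(w).$$
Since $|d\Phi-I|=O(t)$, we may fix $t$ so that $\Phi$ is a diffeomorphism with $|(d\Phi)^{-1}-I|\le\sigma/2$. Near $\mathbb R$ the map $\Phi$ is holomorphic, and $|\Phi'|=c>1$ on $\mathbb R$. So there are $c_1>1$ and an integer $M\ge2$ such that $\Phi$ is holomorphic with $|\Phi'|\ge c_1$ on $\{|\operatorname{Im}w|<1/M\}$.

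Put $H_j=\{|\operatorname{Im}w|<M^{-j}\}$ and $\Phi_j(w)=M^{-j}\Phi(M^jw)$. Then:

- $\Phi_j$ is the identity near every point outside $H_j$, and hence preserves $H_j$;
- $\Phi_j$ is holomorphic with $|\Phi_j'|\ge c_1$ on $H_{j+1}$.

Let $\Psi=\Phi_n\circ\Phi_{n+1}\circ\dots\circ\Phi_{2n}$. For $w\in H_n$, let $j\le2n$ be the largest index with $w\in H_j$. The factors of index greater than $j$ are the identity near $w$. Each factor $\Phi_i$ with $i<j$ is evaluated at a point of $H_{i+1}$. Therefore
$$d\Psi(w)=\mu\cdot d\Phi_j(w)\quad\text{for some }\mu\in\mathbb C\text{ with }|\mu|\ge c_1^{\,j-n}.$$
It follows that $|d\Psi^{-1}|\le1+\sigma/2$ and $|\bar\partial\Psi^{-1}|\le\sigma/2$ everywhere. For real $w$ we have $j=2n$, so $|d\Psi^{-1}|\le2c_1^{-n}$ on $\Psi(\mathbb R)$.

The map $\Psi$ commutes with translation by $2\pi$, is the identity outside $H_n$, and satisfies $|\Psi(w)-w|\le CM^{-n}$. Define $\psi(e^{iw})=e^{i\Psi^{-1}(w)}$ and $\psi(0)=0$. On $H_n$, the modulus of the derivative of $e^{iw}$ tends to 1 uniformly as $n\to\infty$. So $\psi$ has all the stated properties for large $n$. ∎

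**Proposition 4.** For each $\delta>0$ there is $R$ with the following property. If $f:A_R\to\mathbb P^N$ is holomorphic with $|df|\le1$, then there is a smooth $u:\mathbb C\to\mathbb P^N$ with $u=f$ on $A_1$, and with $|du|\le1+\delta$ and $|\bar\partial u|\le\delta$ on $\mathbb C$.

*Proof.* Fix a small $\sigma$ and take $\psi$ and $\Gamma$ from Lemma 3. Choose $\beta\in(0,1/10)$ such that $|d\psi|\le2\sigma$ within distance $2\beta$ of $\Gamma$. Put $\ell=2/(\beta\sigma)$, $R=8\ell$ and $A'=A/\ell$.

*Step 1: surround $A$ by wrinkles.* Let
$$P=\{p\in\mathbb Z[i]:2\le\operatorname{dist}(p,A')\le4\}.$$
Split $P$ into its nine residue classes $P_1,\dots,P_9$ modulo 3. Let $\psi_k(z)=p+\psi(z-p)$ on the disjoint discs $D(p,3/2)$, $p\in P_k$, and let $\psi_k$ be the identity elsewhere.

Put $\Theta_k=\psi_k\circ\dots\circ\psi_1$, $\Theta_0=\mathrm{id}$ and $\Theta=\Theta_9$. Each $\Theta_k$ moves points by at most $9\sigma$, and the chain rule gives
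$$|d\Theta_k|\le(1+\sigma)^9\le2,\qquad|\bar\partial\Theta_k|\le18\sigma .$$
Moreover, $\Theta$ is the identity on $A'_{1/2}$.

For $p\in P_k$ let $\Omega_p=\Theta_k^{-1}(D(p,1))$, so that $D(p,3/4)\subset\Omega_p\subset D(p,5/4)$. We have $\Theta_{k-1}(\partial\Omega_p)=p+\Gamma$. Hence $|d\Theta|\le4\sigma$ within distance $\beta$ of $\partial\Omega_p$.

The locally finite family $\{\Omega_p\}$ covers $\{\operatorname{dist}(\cdot,A')=3\}$. Therefore the open set
$$B=A'_3\cup\bigcup_{p\in P}\Omega_p\subset A'_6$$
satisfies $\partial B\subset\bigcup_p\partial\Omega_p$.

Define $v(z)=f(\ell\,\Theta(z/\ell))$ on $A_{7\ell}$. Then $v=f$ on $A_{\ell/2}$, and $|dv|\le1+C\sigma$, $|\bar\partial v|\le C\sigma$. In addition,
$$|dv|\le4\sigma\quad\text{within distance }2/\sigma\text{ of }\partial(\ell B). \tag{2}$$

*Step 2: extend across the cut.* Tile the plane by closed squares of side $1/\sigma$. Let $Y\subset A_{7\ell}$ be the union of the squares that meet $\ell B$, and set $u_0=v$ on $Y$. Send all vertices outside $Y$ to a fixed point of $\mathbb P^N$. On each edge not contained in $Y$, let $u_0$ be a constant-speed minimizing geodesic between the values at its ends. Its speed is at most $C\sigma$.

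Suppose an edge separates a square in $Y$ from a square not in $Y$. The first square meets both $\ell B$ and its complement, so it meets $\partial(\ell B)$. Thus (2) applies on that edge.

Consequently, $u_0$ is $C\sigma$-Lipschitz on the boundary of every square not in $Y$. By Lemma 2 and scaling, it extends over each such square with Lipschitz constant $C\sigma$. We obtain a Lipschitz map $u_0:\mathbb C\to\mathbb P^N$ with $|du_0|\le1+C\sigma$ and $|\bar\partial u_0|\le C\sigma$ almost everywhere.

*Step 3: smooth.* Embed $\mathbb P^N$ isometrically in a Euclidean space, and let $\Pi$ be the nearest-point retraction. Take a smooth $\chi:\mathbb C\to[0,1]$ equal to 1 on $A_1$, supported in $A_3$, with $|d\chi|\le C$. For a mollifier $\varphi_s$ of radius $s$, put
$$u=\Pi\big(\chi u_0+(1-\chi)\,u_0*\varphi_s\big).$$
For small $s$, this map is smooth and equals $f$ on $A_1$.

At a point $z$, the differential of the expression in brackets is an average of the $du_0(z')$ with $|z'-z|\le s$, up to an error $O(s)$. Since $u_0$ is Lipschitz, the tangent spaces and complex structures at $u_0(z')$ and $u(z)$ differ by $O(s)$. So the bounds on $|du_0|$ and $|\bar\partial u_0|$ hold for $u$ with a uniform error $O(s)$. Taking $\sigma$ and $s$ small in terms of $\delta$ finishes the proof. ∎

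## 4. Restoring holomorphy

The correction is linear: we correct the homogeneous coordinates of $u$, viewed as sections of $u^*\mathcal O(1)$.

**Lemma 5.** There is $\sigma_0=\sigma_0(N)>0$ with the following property. Let $r\ge1$ and $0<\sigma\le\sigma_0$. Let $u:\mathbb C\to\mathbb P^N$ be smooth with $|du|\le2$, and suppose that for all $z$,
$$|\bar\partial u|(z)\le\sigma I(z),\qquad\text{where } I(z)=r^{-4}\int_{D(z,r)}|\partial u|^2 .$$
Then there is a holomorphic $g:\mathbb C\to\mathbb P^N$ with $\operatorname{dist}(g,u)\le C\sigma$ on $\mathbb C$.

*Proof.* Give $\mathcal L=u^*\mathcal O(1)$ the pulled-back metric and Chern connection. Put $\mathcal D=\nabla_x+i\nabla_y$, with formal adjoint $\mathcal D^*=-\nabla_x+i\nabla_y$. Then
$$\mathcal D\mathcal D^*=-\nabla_x^2-\nabla_y^2+\kappa,\qquad\kappa=i[\nabla_x,\nabla_y]=2\pi\big(|\partial u|^2-|\bar\partial u|^2\big). \tag{3}$$
The homogeneous coordinates pull back to a section $s$ of $\mathcal L^{\oplus(N+1)}$ with $|s|=1$ and $[s]=u$. They are holomorphic on $\mathbb P^N$, so $|\mathcal Ds|\le C_1|\bar\partial u|$ for some $C_1=C_1(N)$.

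*Step 1: a barrier.* Define
$$k(z)=\frac1{2\pi}\log\frac r{|z|}-\frac1{4\pi}\Big(1-\frac{|z|^2}{r^2}\Big)\quad\text{for }|z|<r,$$
and $k=0$ elsewhere. Then $k\ge0$, $\int k=r^2/8$, and $\Delta k=(\pi r^2)^{-1}\mathbf 1_{D(0,r)}-\delta_0$.

The smooth function $w=1-r^{-2}\,k*|\partial u|^2$ therefore takes values in $[1/2,1]$. For small $\sigma_0$,
$$(-\Delta+\kappa)w=\frac I\pi+(2\pi w-r^{-2})|\partial u|^2-2\pi w|\bar\partial u|^2\ge\frac I\pi-4\pi\sigma I\ge\frac I4 .$$
Hence $W=4C_1\sigma w$ satisfies $(-\Delta+\kappa)W\ge|\mathcal Ds|$.

*Step 2: solve $\mathcal D\mathcal D^*\xi=\mathcal Ds$.* By the Lax–Milgram theorem and elliptic regularity, there is a smooth solution of
$$(\mathcal D\mathcal D^*+1/n)\,\xi_n=\mathcal Ds\ \text{ on }D(0,n),\qquad\xi_n=0\ \text{ on }\partial D(0,n).$$
Where $\xi_n\neq0$, formula (3) and Kato's inequality give $(-\Delta+\kappa+1/n)|\xi_n|\le|\mathcal Ds|$.

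Let $\mu=\max|\xi_n|/W$. If $\mu>0$, it is attained at an interior point. At that point $|\xi_n|=\mu W$ and $\Delta|\xi_n|\le\mu\Delta W$, so
$$|\mathcal Ds|\ge\mu(-\Delta+\kappa+1/n)W\ge\mu\big(|\mathcal Ds|+W/n\big).$$
Thus $\mu<1$. By interior elliptic estimates, a subsequence of $\xi_n$ converges to a smooth section $\xi$ on $\mathbb C$ with $\mathcal D\mathcal D^*\xi=\mathcal Ds$ and $|\xi|\le C\sigma$.

*Step 3: bound $t=\mathcal D^*\xi$.* Fix $z_0$. On $D(z_0,2)$, choose a frame of $\mathcal L$ annihilated by $\mathcal D$, and write its squared norm as $e^{-\phi}$. Then $\Delta\phi=2\kappa$. After multiplying the frame by a nowhere vanishing holomorphic function, we may assume that $\phi$ is the logarithmic potential of $2\kappa\mathbf 1_{D(z_0,2)}$. Since $|\kappa|\le C$, we then have $|\phi|+|d\phi|\le C$ on this disc.

In this frame,
$$t=-2(\xi_z-\phi_z\xi),\qquad 2t_{\bar z}=\mathcal Ds=O(\sigma),$$
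where we used $I\le4\pi$. Subtracting from $t$ the Cauchy transform of $t_{\bar z}\mathbf 1_{D(z_0,1)}$, which is $O(\sigma)$, leaves a holomorphic function on $D(z_0,1)$.

Let $\varphi$ be a translate of a fixed radial bump function of integral 1, centred at $z_0$ and supported in this disc. The mean value property and integration by parts give
$$|t(z_0)|\le\Big|\int\varphi t\Big|+C\sigma=2\Big|\int(\varphi_z+\varphi\phi_z)\xi\Big|+C\sigma\le C\sigma .$$

Thus $\mathcal D(s-t)=0$ and $|t|\le C\sigma\le1/2$. The map $g=[s-t]$ has the required properties. ∎

**Proposition 6.** For each $\varepsilon\in(0,1)$ there are $\delta,r>0$ with the following property. Let $u:\mathbb C\to\mathbb P^N$ be smooth with $|du|\le1+\delta$ and $|\bar\partial u|\le\delta$. Then there is a holomorphic $g:\mathbb C\to\mathbb P^N$ with $|dg|\le1+\varepsilon$, such that $\operatorname{dist}(g(z),u(z))\le\varepsilon$ whenever $u$ is holomorphic on $D(z,2r)$.

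*Proof.* We first choose a large $a=a(\varepsilon)$, then a much larger $r$, and put $\delta=r^{-8}$.

Let $h:D(p,2r)\to\mathbb P^N$ be smooth with $|dh|\le2$ and $|\bar\partial h|\le r^{-3}$. Morrey's inequality bounds the diameter of its image by $Cr^{1/2}\|dh\|_{L^4}$. Since $|dh|^4\le8(|\partial h|^2+|\bar\partial h|^2)$, we get
$$\int_{D(p,2r)}|\partial h|^2<r^{-3}\quad\Longrightarrow\quad\operatorname{diam}h(D(p,2r))\le Cr^{-1/4}. \tag{4}$$

Let $P$ be a maximal $4r$-separated subset of $\{\bar\partial u\ne0\}$. The discs $D(p,2r)$, $p\in P$, are disjoint. We modify $u$ on each of these discs on which $\int|\partial u|^2<r^{-3}$.

By (4), after a unitary change of coordinates, $u=[1:v]$ on such a disc, with $|v|\le Cr^{-1/4}\le1$. Fix a cutoff $\chi$ equal to 1 on $[0,1]$ and to 0 on $[3/2,\infty)$. Replace $u$ on the disc by
$$\tilde u=[1:v+b\,\mathbf e],\qquad b(z)=\chi\Big(\frac{|z-p|}r\Big)\Big(\frac a{z-p}\Big)^7,$$
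and let $\tilde u=u$ outside the modified discs. Multiplying the homogeneous coordinates by $(z-p)^7$ shows that $\tilde u$ is smooth at $p$.

By (1) and $|v|\le1$, the length of $\mathbf e$ at the point $v+b\mathbf e$ is at most $3/(1+|b|^2)$. For $|z-p|<r$, the function $b$ is meromorphic, and with $x=a/|z-p|$,
$$\frac{|b'|}{1+|b|^2}=\frac7a\cdot\frac{x^8}{1+x^{14}}\le\frac7a .$$
For $|z-p|\ge r$ we have $|db|\le Ca^7r^{-8}\le C/a$. Applying (1) also to $dv$, we obtain on all of $\mathbb C$
$$|d\tilde u|\le(1+Cr^{-1/2})(1+\delta)+C/a\le1+\varepsilon/2,\qquad|\bar\partial\tilde u|\le Ca^7r^{-8}\le r^{-3}.$$

On a modified disc, $\tilde u$ takes the value $[0:\mathbf e]$ and also values close to $[1:0]$. So (4) shows that, for large $r$,
$$\int_{D(p,2r)}|\partial\tilde u|^2\ge r^{-3}\quad\text{for every }p\in P.$$
If $\bar\partial\tilde u(z)\ne0$, then $z$ lies within $4r$ of some $p\in P$, so $D(z,6r)\supset D(p,2r)$. Hence Lemma 5 applies to $\tilde u$, with radius $6r$ and $\sigma=Ca^7/r$. It yields a holomorphic $g$ with $\operatorname{dist}(g,\tilde u)\le Ca^7/r$.

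For large $r$ this distance is at most $\varepsilon$, and Lemma 1 gives $|dg|\le1+\varepsilon$. Finally, if $u$ is holomorphic on $D(z,2r)$, then this disc misses $P$, so $\tilde u(z)=u(z)$. ∎

**Proof of Theorem A.** We may assume $\varepsilon<1$. Take $\delta$ and $r$ from Proposition 6. Let $R$ be $2r$ plus the radius that Proposition 4 gives for this $\delta$. Apply Proposition 4 to the set $A_{2r}$, and then apply Proposition 6 to the resulting map. ∎

## 5. Rational models and their superposition

**Proposition 7.** Let $\varepsilon\in(0,1/2)$ and let $S\ge S_0(N,\varepsilon)$. To every $f\in\mathcal B$ one can attach a $\mathbb C^N$-valued rational function $\gamma_f$, with all its poles in the interior of $Q_S$, such that the following hold.

**(i)** $\deg[1:\gamma_f]\ge\int_{Q_S}|df|^2-3\varepsilon S^2$.

**(ii)** Let $b_j+Q_S$ be finitely or countably many squares with disjoint interiors, and let $f_j\in\mathcal B$. Then
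$$G(z)=\sum_j\gamma_{f_j}(z-b_j) \tag{5}$$
converges absolutely and locally uniformly away from the poles. It satisfies:

- $|d[1:G]|\le1+\varepsilon$ on $\mathbb C$;
- $\operatorname{dist}\big([1:G](b_j+z),f_j(z)\big)\le\varepsilon$ for $z\in Q_{(1-\varepsilon)S}$;
- $|G|\le\varepsilon$ outside the union of the squares.

*Proof.* We choose $\eta$ small in terms of $\varepsilon$, and then $S_0$ large. The implied constants below depend only on $N$ and $\varepsilon$.

*Step 1: cut.* Apply Theorem A with tolerance $\eta$ to
$$A=Q_{(1-\varepsilon)S}\cup\big(\mathbb C\setminus Q_{(1-\varepsilon/2)S}\big),$$
using $f$ near the first piece and the constant $[1:0]$ near the second. This is possible once $\varepsilon S/4>2R$. We get a $(1+\eta)$-Lipschitz curve $[1:\gamma_0]$ that is $\eta$-close to $f$ on the first piece, with $\gamma_0=O(\eta)$ on the second. The meromorphic function $\gamma_0$ is bounded near infinity, so it is rational.

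*Step 2: raise the order of vanishing at infinity.* Put $\zeta=z/S-(1/2-\varepsilon/8)$. The regions $|\zeta|<\varepsilon/8$ and $|\zeta|\ge2$ lie in the second piece of $A$. By Cauchy's estimates, the expansion
$$\gamma_0=c_0+c_1\zeta^{-1}+c_2\zeta^{-2}+\cdots$$
at infinity has $c_0,c_1,c_2=O(\eta)$. Set
$$\beta=\eta\,\mathbf e\,\zeta^{-3}-c_0-c_1\zeta^{-1}-c_2\zeta^{-2},\qquad\gamma_f=\gamma_0+\beta .$$
For fixed $\eta$, the maps
$$[1:\beta]=[\zeta^3:\eta\mathbf e-c_2\zeta-c_1\zeta^2-c_0\zeta^3]$$
lie in a compact family of degree 3 maps of the $\zeta$-sphere. So, as functions of $z$, they are 1-Lipschitz for large $S$.

We have $\beta=O(\eta)$ on $\{|\zeta|>\varepsilon/16\}$ and $\gamma_0=O(\eta)$ on $\{|\zeta|<\varepsilon/8\}$. For large $S$, every unit disc of the $z$-plane lies in one of these two regions. Hence:

(a) On every unit disc, $[1:\gamma_f]$ is within $O(\eta)$ of a $(1+\eta)$-Lipschitz map.

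(b) On $Q_{(1-\varepsilon)S}$, it is within $O(\eta)$ of $f$.

Outside the interior of $Q_{S-4}$, the function $\gamma_f$ is holomorphic and $O(\eta)$. It vanishes to order at least 3 at infinity. The maximum principle for $z^3\gamma_f$ gives:

(c) $|\gamma_f(z)|\le O(\eta)\,(S/|z|)^3$ outside $Q_{S-4}$.

By (b) and Lemma 1, $|d[1:\gamma_f]|^2\ge|df|^2-\varepsilon/2$ on $Q_{(1-\varepsilon)S-2}$. The rest of $Q_S$ has area at most $2\varepsilon S^2+4S$. This proves (i).

*Step 3: sum.* The centres $b_j$ are $S$-separated, so
$$\sum_{j:\ z\notin b_j+Q_{S-4}}\Big(\frac S{|z-b_j|}\Big)^3\le C .$$
With (c), this gives convergence, and it gives $G=O(\eta)$ outside the squares $b_j+Q_{S-4}$.

A unit disc meets at most one of these smaller squares. If it meets the $j$-th, then $G$ differs from its $j$-th term by $O(\eta)$ on that disc. For small $\eta$, assertion (ii) now follows from (a), (b), (1) and Lemma 1. ∎

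Applying (i) to a curve that attains $E(S)$ gives a model $\gamma$ of degree
$$k\ge(\rho_N-3\varepsilon)S^2. \tag{6}$$

## 6. Proof of Theorem B

A curve of degree $d$ in $\mathcal B_\Lambda$ has mean energy $d/\operatorname{Area}(\mathbb C/\Lambda)$. So $d(\Lambda)\le\rho_N\operatorname{Area}(\mathbb C/\Lambda)$.

For the converse, fix a small $\varepsilon$, and take $S$ and $\gamma$ as in (6). Put $\Lambda'=\Lambda/(1+2\varepsilon)$. A reduced basis of $\Lambda'$ spans a parallelogram with angles in $[\pi/3,2\pi/3]$. If the shortest vector of $\Lambda$ is long enough, this parallelogram contains
$$n\ge(1-\varepsilon)\operatorname{Area}(\mathbb C/\Lambda')/S^2$$
translates of $Q_S$ with disjoint interiors.

Form the series (5) over all $\Lambda'$-translates of these squares, using the model $\gamma$ in each. Then
$$g(z)=[1:G]\Big(\frac z{1+2\varepsilon}\Big)$$
is $\Lambda$-periodic and satisfies $\max|dg|<1$. Counting poles shows that its degree on $\mathbb C/\Lambda$ is $nk$, and
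$$\frac{nk}{\operatorname{Area}(\mathbb C/\Lambda)}\ge\frac{(1-\varepsilon)(\rho_N-3\varepsilon)}{(1+2\varepsilon)^2}.$$
Since $\varepsilon$ is arbitrary, this proves the first limit. It also proves $e(\mathbb P^N)_{\rm ell}=e(\mathbb P^N)=\rho_N$.

By Riemann–Roch, the maps of degree $d\ge2$ from a torus to $\mathbb P^N$ form a complex manifold of dimension $(N+1)d$. There are no maps of degree 1. The condition $\max|dg|<1$ is open, so
$$2(N+1)\,nk\le\dim\mathcal B_\Lambda\le2(N+1)\,d(\Lambda).$$
The second limit follows. ∎

## 7. Proof of Theorem C

Write $\mathcal A=\operatorname{Area}(\Sigma)$ and fix a small $\varepsilon>0$. By Vitali's covering theorem, there are finitely many disjoint compact sets $U_i\subset\Sigma$ such that:

- a holomorphic coordinate $z_i$, defined near $U_i$, maps $U_i$ onto a square $Q_{s_i}$;
- on the domain of $z_i$, the metric is $\lambda_i|dz_i|$ with $1\le\lambda_i\le1+\varepsilon$;
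- the complement of $\bigcup U_i$ has area at most $\varepsilon$.

In particular,
$$(\mathcal A-\varepsilon)(1+\varepsilon)^{-2}\le\sum s_i^2\le\mathcal A .$$

### Lower bound

Choose $S$ with $E(S)\le(\rho_N+\varepsilon)S^2$. By the Arzelà–Ascoli theorem, there is $T>S$ such that every holomorphic map on $Q_T$ with $|df|\le1$ has energy at most $(\rho_N+2\varepsilon)S^2$ on $Q_S$. By tiling, for large $L$ every holomorphic map on $Q_L$ with $|df|\le1$ has energy at most $(\rho_N+3\varepsilon)L^2$.

Let $f:\Sigma\to\mathbb P^N$ have large degree $d$. Then $K=\max|df|\ge\sqrt{d/\mathcal A}$ is large. Applying the preceding estimate in the coordinates $(1+\varepsilon)Kz_i$ gives
$$d\le(\rho_N+3\varepsilon)(1+\varepsilon)^2K^2\mathcal A+\varepsilon K^2 .$$
Letting $\varepsilon\to0$, we get $\liminf K_d^2/d\ge1/(\rho_N\mathcal A)$.

### Upper bound

Choose cutoffs $\chi_i$ with disjoint supports in the coordinate domains, such that $\chi_i=1$ near the closure of an open set $O_i\supset U_i$. We may arrange that a closed coordinate disc $V=\{|\zeta|\le1\}$, with centre $q$, is disjoint from all the supports.

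Let $\mathfrak g$ be the genus of $\Sigma$. Since $H^1(\Sigma,\mathcal O(2\mathfrak g\,q))=0$, the operator $\bar\partial$ on this line bundle has a bounded right inverse $L^4\to W^{1,4}\subset C^0$. Hence there is a constant $C_0$ with the following property. For every smooth $\mathbb C^N$-valued $(0,1)$-form $\alpha$ vanishing on $V$, there is a function $t$, smooth off $q$ and with a pole of order at most $2\mathfrak g$ at $q$, such that
$$\bar\partial t=\alpha\ \text{ off }q,\qquad\sup_{\Sigma\setminus V}|t|\le C_0\sup|\alpha|. \tag{7}$$

Now choose $\eta\in(0,\varepsilon)$ small in terms of all these data. Apply Proposition 7 with tolerance $\eta$, and fix $S$ and a model $\gamma$ of degree $k\ge(\rho_N-3\eta)S^2$.

For each $m$ with $2\mathfrak g<m\le2\mathfrak g+k$, Riemann–Roch gives a meromorphic function $h_m$ whose only pole is at $q$ and has order exactly $m$. Scale it so that $|h_m|\le\eta$ off $V$.

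Given a large $d$, write $d=nk+m$ with $m$ in this range, and define $L$ by
$$L^2=\frac{(1+\varepsilon)\,d\,S^2}{k\sum s_i^2}.$$
For large $d$ we have $\sum\lfloor Ls_i/S\rfloor^2\ge n$. So we can place a total of exactly $n$ non-overlapping translates of $Q_S$ in the squares $Q_{Ls_i}$. Let $G_i$ be the sum (5) for those placed in $Q_{Ls_i}$, and put $F_i=G_i(Lz_i)$. Then $|F_i|\le\eta$ outside $U_i$.

Solve (7) with $\alpha=\sum F_i\,\bar\partial\chi_i$, and set
$$F=\sum\chi_iF_i-t+h_m\mathbf e .$$
This function is meromorphic on $\Sigma$, and $[1:F]$ has degree exactly $nk+m=d$.

Near $\overline{O_i}$ we have $F-F_i=O(\eta)$, with a constant independent of $\eta$ and $d$. Lemma 1, applied in the coordinate $Lz_i$, gives $|d[1:F]|\le(1+\varepsilon)L$ on $O_i$ for large $d$.

Outside $V\cup\bigcup U_i$, the function $F$ is holomorphic and bounded independently of $d$. By the maximum principle, so is $\zeta^mF$ on $V$. Moreover, the value of $\zeta^mF$ at $q$ belongs to a fixed finite set of nonzero vectors. Cauchy's estimates therefore bound $|d[1:F]|$ outside $\bigcup O_i$, independently of $d$.

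Thus $K_d\le(1+\varepsilon)L$ for large $d$, and
$$\limsup_{d\to\infty}\frac{K_d^2}d\le\frac{(1+\varepsilon)^5}{(\rho_N-3\varepsilon)(\mathcal A-\varepsilon)} .$$
Let $\varepsilon\to0$. ∎

## 8. Proof of Theorem D

Take $S\ge\max(S_0,\varepsilon^{-2})$ in Proposition 7. For any series (5), the map $g(z)=[1:G](z/(1+\varepsilon))$ is a Brody curve. For $a\in Q_{(1-2\varepsilon)S}$ and $|z|\le1/(2\varepsilon)$, it satisfies
$$\operatorname{dist}\big(T_{(1+\varepsilon)(b_j+a)}\,g(z),\ T_af_j(z)\big)\le\varepsilon(1+|z|). \tag{8}$$

**(1)** Given $f\in\mathcal B$, use the model $\gamma_f$ either at the single centre $0$ or at all centres in $S\mathbb Z[i]$. The resulting $g$ is rational in the first case and elliptic in the second. By (8), $g\to f$ as $\varepsilon\to0$.

**(2)** Let $\mu$ be an invariant probability measure and let $\varphi:\mathcal B\to\mathbb R^m$ be continuous. Put
$$\varphi_S(f)=S^{-2}\int_{Q_S}\varphi(T_af)\,da .$$
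By invariance, $\int\varphi\,d\mu=\int\varphi_S\,d\mu$. So there are $f_1,\dots,f_n\in\mathcal B$ with
$$\Big|\int\varphi\,d\mu-\frac1n\sum_{j=1}^n\varphi_S(f_j)\Big|\le\varepsilon .$$
Place $\gamma_{f_j}$ at all centres in $jS+nS\mathbb Z+iS\mathbb Z$. The resulting curve $g$ is elliptic, and its periodic measure $\mu_g$ satisfies
$$\int\varphi\,d\mu_g=\frac1{nS^2}\sum_{j=1}^n\int_{Q_S}\varphi\big(T_{(1+\varepsilon)(jS+a)}\,g\big)\,da .$$
The set $Q_S\setminus Q_{(1-2\varepsilon)S}$ has relative area at most $4\varepsilon$. By (8) and the uniform continuity of $\varphi$, the right side differs from $\frac1n\sum\varphi_S(f_j)$ by $o(1)$ as $\varepsilon\to0$, uniformly in $n$, $S$ and the $f_j$. This proves density.

**(3)** We apply Baire's theorem in the compact metrizable space of $\mathbb C$-invariant probability measures on $\mathcal B$.

For a nonempty open $U\subset\mathcal B$, the condition $\mu(U)>0$ is open. It is also dense: by (1), some periodic measure gives $U$ positive mass, and we can take convex combinations with it.

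For $a\ne0$, the measures that are ergodic for $T_a$ form a $G_\delta$ set, since the extreme points of a compact metrizable convex set form a $G_\delta$. To see that this set is dense, let $g\in\mathcal B_\Lambda$ and $0<|c|<1$. The periodic measure of $g(cz)$, with the map $T_a$, is a factor of the rotation of $\mathbb C/\Lambda$ by $ca$. It is therefore ergodic for almost every $c$. It tends to $\mu_g$ as $c\to1$, so density follows from (2).

Hence some invariant measure $\mu$ has full support and is ergodic for every $T_a$ with $a\in Z$. Fix a countable base of $\mathcal B$ consisting of nonempty open sets. By Birkhoff's theorem, for $\mu$-almost every $h$, the set $\{n:T_a^nh\in U\}$ has density $\mu(U)>0$ for all $a\in Z$ and all $U$ in this base. ∎
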